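\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Ac}{\mathcal{A}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dlim}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the exponential null distribution\\ for the graphical lasso test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the significance test that G'Sell, Taylor and Tibshirani proposed for the knots of the graphical lasso path. We give a short, self-contained proof that the statistic at the $k$th null step is asymptotically exponential with mean $1/k$ when $\log p=o(n)$. The proof replaces the large sample correlations, one at a time, by independent copies. The limit then comes from the lack of memory of the exponential distribution.

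No Poisson approximation or extreme value limit is used. The argument treats any fixed number of steps jointly, with or without a block of signal variables. It does not need the conjecture on which the original proof relied after the first step.
\end{abstract}

\section{Introduction}\label{section:intro}

We study the null distribution of a test for new edges in the graphical lasso \citep{glasso}. Given the sample correlation matrix $S$ of $n$ observations on $p$ variables, this estimator is the positive definite matrix $\Theta(\rho)$ maximizing
\[
  \log\det\Theta-\Tr(S\Theta)-\rho\sum_{i\ne j}|\Theta_{ij}|.
\]
As $\rho$ decreases, the connected components of the estimated graph merge, at knots $\tilde\rho_1\ge\tilde\rho_2\ge\cdots$.

Following the covariance test of \citet{lockhart} for the lasso, \citet{gtt} proposed testing the $k$th merge with
\[
  T_k=n\tilde\rho_k(\tilde\rho_k-\tilde\rho_{k+1}).
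\]
Their main result is that the statistic at the $k$th null step converges to $\Exp(1/k)$, the exponential distribution with mean $1/k$, as $n,p\to\infty$ with $\log p/n\to0$. Their proof uses twelve lemmas and a Chen--Stein estimate from \citet{caijiang}. For $k>1$ it also assumes a conjecture on the lower tail of the largest correlation.

The shortest route available in the literature goes through a Poisson limit for the extreme correlations. Limits of this type go back to \citet{silvermanbrown}, and versions for correlation matrices appear in \citet{hmy}, \citet{hk} and \citet{hansen}. Closest to our setting, \citet{arenaza} find the limiting joint law of the largest absolute null correlations, uniformly in $n$. They apply the Chen--Stein process theorem of \citet{agg} to the counts in a grid of intervals, and then pass from counts to order statistics. Adding a tail estimate to their result would give the limit of $T_k$ under the global null. What we contribute is therefore a simpler proof.

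Our proof drops both the Poisson approximation theorem and the passage through counts. It rests on one observation. The entry $S_{ij}$ is independent of the entries that do not involve variable $i$, and it is also independent of the entries that do not involve variable $j$. A four-term identity turns these two facts into a total variation bound between the large correlations and the large values of an independent sample. After a change of scale that sample is exponential, and its spacings have exactly the required law. One integration by parts undoes the change of scale.

Several ingredients are classical. Replacement one variable at a time is the method of \citet{lindeberg}, and it was used for rare events by \citet{lecam}. For indicator variables, a comparison like ours is Theorem~3 of \citet{agg}, proved there by the Chen--Stein method. \citet{isaev} give an elementary comparison for the maximum alone. The law of exponential spacings is the representation of \citet{renyi}. A Mills ratio bound, and a threshold of the same size as ours, already appear in \citet{gtt}.

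Section~\ref{section:test} describes the knots and the null model. Section~\ref{section:null} proves the exponential limit, first under the global null and then in the presence of signal. Section~\ref{section:discussion} discusses the hypotheses and the conjecture. The two supporting lemmas are proved in the Appendix.

\section{Testing along the graphical lasso path}\label{section:test}

\subsection{The knots}

We need one fact about the estimator \citep{witten,mazumder}. For every $\rho>0$, the graph of nonzero entries of $\Theta(\rho)$ has the same connected components as the graph with edges $\{i,j\}$ such that $|S_{ij}|>\rho$.

Let $V_1\ge V_2\ge\cdots$ be the ordered values of $|S_{ij}|$, $i<j$. The knots are then found by reading down this list and keeping each entry that joins two different components. They are also the merge heights of single-linkage clustering, so the results below apply to that method as well.

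\subsection{The null model}

Let $Z_j\in\R^n$, $n\ge4$, hold the observations of variable $j$. Let $U_j$ be $Z_j$ centered and scaled to unit length, so that $S_{ij}=\langle U_i,U_j\rangle$. We call $Z_j$ \emph{spherical} if its law is rotation invariant and has no atom at $0$. In that case $U_j$ is uniform on the unit sphere of the $(n-1)$-dimensional space of centered vectors.

The inner product of $U_j$ with a fixed unit vector in that space has the same law whatever the vector. Conditioning on the other variables gives the following.
\begin{itemize}
\item[$(\ast)$] If $Z_j$ is spherical and independent of $(Z_l)_{l\ne j}$, then for each $i\ne j$, $|S_{ij}|$ is independent of $(Z_l)_{l\ne j}$ and has density $f(r)=c_n(1-r^2)^{(n-4)/2}$ on $(0,1)$.
\end{itemize}
Define the increasing function
\[
  H(r)=-\log\int_r^1 f(s)\,ds,\qquad 0\le r<1.
\]
In the situation of $(\ast)$, $H(|S_{ij}|)$ is exactly $\Exp(1)$.

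\section{Null behavior}\label{section:null}

Throughout, $d\ge1$ is fixed and $\xi_1,\dots,\xi_d$ are independent $\Exp(1)$ variables. Limits are taken as $n,p\to\infty$ with $\log p/n\to0$. ``With high probability'' means with probability tending to one.

\subsection{Global null, all steps}

The first theorem contains Theorems 1 and 2 of \citet{gtt}, the second without its conjectural hypothesis.

\begin{thm}\label{thm:global}
Let $Z_1,\dots,Z_p$ be independent and spherical. Then
\[
  \bigl(nV_k(V_k-V_{k+1})\bigr)_{k\le d}\dlim(\xi_k/k)_{k\le d}.
\]
With high probability $V_1,\dots,V_{d+1}$ occur at disjoint pairs of variables. Hence $\tilde\rho_k=V_k$ for $k\le d+1$ with high probability, and $(T_k)_{k\le d}$ has the same limit.
\end{thm}

\begin{proof}
Put $E_{ij}=H(|S_{ij}|)$ and $\tau=\frac74\log p$. Let $E'_{ij}$, $i<j$, be independent $\Exp(1)$ variables. By Lemma~\ref{lemma:swap}, the laws of the truncated arrays $((E_{ij}-\tau)_+)$ and $((E'_{ij}-\tau)_+)$ are within $2p^{-1/2}$ in total variation.

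The number of $E'_{ij}$ above $\tau$ is binomial with mean $\binom p2p^{-7/4}\to\infty$. So with high probability each truncated array has at least $d+1$ positive entries, and it then determines the $d+1$ largest values and their positions. It follows that $H(V_1),\dots,H(V_{d+1})$ and their positions are within $o(1)$, in total variation, of the $d+1$ largest $E'_{ij}$ and their positions.

In the independent sample the positions are uniformly random, and any two of them share an index with probability $4/(p+1)$. This proves the claim about disjoint pairs. By lack of memory, the gaps between the ordered $E'_{ij}$ are independent, and the gap below the $k$th largest is $\Exp(1/k)$. Therefore
\begin{equation}\label{eq:gaps}
  \bigl(H(V_k)-H(V_{k+1})\bigr)_{k\le d}\dlim(\xi_k/k)_{k\le d}.
\end{equation}

It remains to remove $H$. A union bound gives $\Pr(H(V_1)>3\log p)\le1/p$, so with high probability
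\begin{equation}\label{eq:range}
  \tfrac74\log p<H(V_{d+1})\le H(V_1)\le3\log p.
\end{equation}
On this event Lemma~\ref{lemma:hazard} gives $V_1\to0$, $nV_{d+1}^2\to\infty$, and $H'(r)=(1+o(1))\,nr$ uniformly on $[V_{d+1},V_1]$. Integrating,
\begin{equation}\label{eq:integrate}
  H(V_k)-H(V_{k+1})=(1+o(1))\,\frac n2\,(V_k^2-V_{k+1}^2).
\end{equation}
The left side is bounded in probability while $nV_{k+1}^2\to\infty$, so $V_k/V_{k+1}\to1$ in probability. The right side is therefore $(1+o_P(1))\,nV_k(V_k-V_{k+1})$, and \eqref{eq:gaps} completes the proof.
\end{proof}

\subsection{Null in the presence of signal}

Now let $\Ac\subset\{1,\dots,p\}$ be a set of signal variables, of fixed size $a$. Write $W_1\ge W_2\ge\cdots$ for the ordered values of $|S_{ij}|$ over the pairs outside $\Ac\times\Ac$. Let $m$ be the number of the $V_k$, and $\tilde m$ the number of knots, that exceed $W_1$.

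\begin{thm}\label{thm:signal}
Let the $Z_j$, $j\notin\Ac$, be spherical, independent of each other and independent of $(Z_i)_{i\in\Ac}$. Let the $Z_i$, $i\in\Ac$, be nonconstant vectors with any joint law.
\begin{enumerate}
\item[(a)] The steps outside $\Ac\times\Ac$ satisfy $\bigl(nW_k(W_k-W_{k+1})\bigr)_{k\le d}\dlim(\xi_k/k)_{k\le d}$.
\item[(b)] Suppose that
\begin{equation}\label{eq:nointerleave}
  \Pr\bigl(W_{d+1}\le|S_{ij}|\le W_1\bigr)\to0\qquad\text{for all distinct }i,j\in\Ac.
\end{equation}
Then with high probability $V_{m+k}=\tilde\rho_{\tilde m+k}=W_k$ for $k\le d+1$. Hence $\bigl(nV_{m+k}(V_{m+k}-V_{m+k+1})\bigr)_{k\le d}$ and $(T_{\tilde m+k})_{k\le d}$ have the limit in (a).
\item[(c)] Condition \eqref{eq:nointerleave} holds whenever the $n$ observations of the signal variables are i.i.d.\ Gaussian. Their covariance matrix can be any nonsingular matrix, and may depend on $n$ and $p$.
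\end{enumerate}
\end{thm}

This corresponds to Theorem 3 of \citet{gtt}, who assume that the signal variables are strong enough to be selected first. The remark after their proof specifies that the steps counted are those outside $\Ac\times\Ac$. That statement is part (a), which needs no assumption on the signal.

Their formula, however, is written with $V_{m+k}$, which their proof identifies with the $k$th largest noise correlation. Parts (b) and (c) justify this for every signal strength in the Gaussian model of the graphical lasso. For arbitrary signal vectors a condition such as \eqref{eq:nointerleave} cannot be omitted, even under their assumption; Section~\ref{section:discussion} gives an example.

\begin{proof}
(a) Let $V^0_1\ge V^0_2\ge\cdots$ be the ordered absolute correlations among the $p_0=p-a$ noise variables. Theorem~\ref{thm:global} and \eqref{eq:range} apply to them, with $p_0$ in place of $p$. There are $ap_0$ correlations between a signal variable and a noise variable. By $(\ast)$, the probability that any of them has $H(|S_{ij}|)>\frac74\log p_0$ is at most $ap_0^{-3/4}$. So with high probability $W_k=V_k^0$ for $k\le d+1$, which proves (a).

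(b) With high probability $W_1,\dots,W_{d+1}$ occur at disjoint pairs of noise variables. Each then joins two isolated variables and is a knot. By \eqref{eq:nointerleave}, with high probability no other entry lies in $[W_{d+1},W_1]$. These values are thus consecutive both among the $V_k$ and among the knots.

(c) The interval $J=[V^0_{d+1},V^0_1]$ is independent of the signal variables, and it lies in $[0,\frac12]$ with high probability. Its length is $o_P(n^{-1/2})$, because $nV^0_k(V^0_k-V^0_{k+1})=O_P(1)$ and $\sqrt n\,V^0_k\to\infty$. It is therefore enough to show that, for distinct $i,j\in\Ac$, $|S_{ij}|$ has density $O(\sqrt n)$ on $[0,\frac12]$.

After centering and rescaling we have $Z_j=\beta Z_i+g$, where $g$ is standard Gaussian on the space of centered vectors and independent of $Z_i$. Splitting $g$ along $U_i$ and its orthogonal complement gives
\[
  \frac{S_{ij}}{\sqrt{1-S_{ij}^2}}=\frac{\beta\|Z_i\|+\gamma}{\chi},
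\]
where $\gamma\sim N(0,1)$, $\chi^2\sim\chi^2_{n-2}$ and $Z_i$ are independent. Conditioning on $Z_i$ and $\chi$ shows that this ratio has density at most $\E\chi/\sqrt{2\pi}\le\sqrt n$. The map $s\mapsto s/\sqrt{1-s^2}$ has derivative less than $2$ on $[-\frac12,\frac12]$, so $|S_{ij}|$ has density at most $4\sqrt n$ on $[0,\frac12]$.
\end{proof}

Condition \eqref{eq:nointerleave} also holds if the signal observations are i.i.d.\ from a fixed law with finite fourth moments. Each $S_{ij}$ in the block then either has a nonzero limit or is $O_P(n^{-1/2})$, whereas $W_1\to0$ and $\sqrt n\,W_{d+1}\to\infty$ in probability.

\section{Discussion}\label{section:discussion}

The growth condition $\log p/n\to0$ enters only through Lemma~\ref{lemma:hazard}. The limit \eqref{eq:gaps} holds as $p\to\infty$, however $n$ behaves. We close with two points about the statements in \citet{gtt}. Neither is used in the proofs.

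The first concerns condition \eqref{eq:nointerleave}. Let $\Ac=\{1,2,3,4\}$ and $N=\binom{p-4}2$, and define $v$ by $H(v)=\log N$, so that $v\to0$. Take nonrandom signal vectors with $S_{12}=S_{34}=\frac12$, $S_{13}=v$ and the other three correlations zero. With high probability all four variables are selected before any noise variable, as \citet{gtt} assume. By the comparison with an independent sample, the event
\[
  \log N<H(W_1)<\log N+\tfrac12,\qquad H(W_2)<\log N-2
\]
has limiting probability $c=(1-e^{-1/2})e^{-e^2}>0$. On this event $V_{m+2}=v$, and the calculation in \eqref{eq:integrate} gives $nW_1(W_1-v)<1<nW_1(W_1-W_2)$, outside a set of vanishing probability. Since always $V_{m+1}=W_1$ and $V_{m+2}\ge W_2$,
\[
  \limsup\Pr\bigl(nV_{m+1}(V_{m+1}-V_{m+2})>1\bigr)\le e^{-1}-c.
\]
So the limit for $V_{m+k}$ can fail when a signal correlation is placed exactly at the noise level.

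The second concerns their Conjecture 1, which our proof bypasses but which is true when $\log p/n\to0$. As they note, it suffices to show that $\Pr(V_1\le r)=o(p^{-2k})$ under the global null, where $nr^2=(4-\frac2{k+2})\log p$. Integrating the upper bound in \eqref{eq:hazard} from $n^{-1/2}$ to $r$ gives $H(r)\le(2-\frac1{k+2}+o(1))\log p$. Take $b$ disjoint groups of $\lfloor p/b\rfloor$ variables, with $b>2k(k+2)$ fixed. Within a group, the number of $|S_{ij}|$ above $r$ has mean $\mu\ge p^{1/(k+2)-o(1)}$. Its variance is at most $\mu$, since $(\ast)$ makes the entries pairwise independent. Chebyshev's inequality and the independence of the groups give $\Pr(V_1\le r)\le\mu^{-b}=o(p^{-2k})$.

\appendix

\section{Supporting Lemmas}

\subsection{Replacing the large correlations}

\begin{lemma}\label{lemma:swap}
Let $Z_1,\dots,Z_p$ be independent and spherical, and let $\tau>0$. Let $X$ be the array with entries $X_{ij}=(H(|S_{ij}|)-\tau)_+$, $i<j$. Let $X'$ be an array of independent entries with the same marginal law. Then for every Borel set $B$,
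\[
  |\Pr(X\in B)-\Pr(X'\in B)|\le2p^3e^{-2\tau}.
\]
\end{lemma}

\begin{proof}
Take $X'$ independent of the data. Each entry of either array is nonzero with probability $q=e^{-\tau}$. Change $X$ into $X'$ one entry at a time, and consider the step at the pair $\{i,j\}$. Split the other entries of the current array into two parts: $Y$ consists of the $p-2$ entries that involve $j$, and $R$ consists of the rest.

Let $\eta$ be either $X_{ij}$ or $X'_{ij}$. No entry of $Y$ involves $i$, and no entry of $R$ involves $j$. So by $(\ast)$, $\eta$ is independent of $Y$, and $\eta$ is independent of $R$.

Write $\phi(\eta,Y,R)$ for the indicator that the array lies in $B$. The identity
\[
  \phi(\eta,Y,R)=\phi(\eta,0,R)+\phi(0,Y,R)-\phi(0,0,R)
\]
holds whenever $\eta=0$ or $Y=0$. Since $\eta$ is independent of $Y$, it fails with probability at most $pq^2$, and the two sides never differ by more than $2$. Since $\eta$ is independent of $R$, the right side has the same expectation for both choices of $\eta$. The step therefore changes the probability of $B$ by at most $4pq^2$. There are fewer than $p^2/2$ steps.
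\end{proof}

\subsection{The marginal tail}

\begin{lemma}\label{lemma:hazard}
Let $n,p\to\infty$ with $\log p/n\to0$. Uniformly over those $r$ with $\log p\le H(r)\le3\log p$,
\[
  r\to0,\qquad nr^2\to\infty,\qquad \frac{H'(r)}{nr}\to1.
\]
\end{lemma}

\begin{proof}
Differentiation gives
\[
  -\frac{d}{ds}\left[\frac{1-s^2}{s}f(s)\right]=(n-3+s^{-2})f(s).
\]
Integrate over $(r,1)$, where $1\le s^{-2}\le r^{-2}$, and divide by $\int_r^1f$. This yields
\begin{equation}\label{eq:hazard}
  n-2\le\frac{1-r^2}{r}\,H'(r)\le n-3+r^{-2}.
\end{equation}
The lower bound implies $H(r)\ge(n-2)r^2/2$, so $r^2\le6\log p/(n-2)\to0$.

Next, $f$ is the density of $|g_1|/\|g\|$ for a standard Gaussian vector $g\in\R^{n-1}$, and $\sqrt n\,g_1/\|g\|\dlim N(0,1)$. Thus $H(C/\sqrt n)$ stays bounded for each fixed $C$. As $H(r)\ge\log p\to\infty$, it follows that $nr^2\to\infty$. Dividing \eqref{eq:hazard} by $n$ now gives the last claim.
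\end{proof}

\end{document}
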